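# The Meljanac–Svrtan inversion and determinant formulas from one involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac and Svrtan computed the inverse and the determinant of the Gram matrix of the relations $a_ia_j^\dagger-q_{ij}a_j^\dagger a_i=\delta_{ij}$, and proved a corrected form of a conjecture of Zagier. We give a short, self-contained proof. We write the inverse as a sum of signed monomials indexed by $\mathbb N^{n-1}$, and verify this by an involution that changes one coordinate by one. Summing geometric series gives the formula for the entries. Taking a trace gives the determinant.

## 1. Introduction

### 1.1 The theorems

Fix $n\ge2$ and independent commuting variables $q_{ij}$, where $i\ne j$ lie in $[n]=\{1,\dots,n\}$. A *word* $u=u_1\cdots u_n$ is an ordering of $[n]$. The Gram matrix of [MS, Proposition 1.6.1] is indexed by words:

$$A(u,v)=\prod_{\substack{i\text{ precedes }j\text{ in }u\\ j\text{ precedes }i\text{ in }v}}q_{ij}.$$

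For $S\subseteq[n]$ put $q_S=\prod q_{ij}$, the product over ordered pairs of distinct elements of $S$. For a word $u$ and a set $I$ of positions, put $Q_I=q_{\{u_a:\,a\in I\}}$.

An *interval* is a set $[a,b]=\{a,\dots,b\}\subseteq[n]$ with $a<b$. A family of intervals is *nested* if any two members are disjoint or one contains the other.

Let $\pi$ be a partition of a run of consecutive positions into consecutive blocks. A *$\pi$-interval* is a union of two or more consecutive blocks. Put

$$\Lambda_\pi=\sum_F\ \prod_{I\in F}\frac{Q_I}{1-Q_I},\tag{1}$$

where $F$ runs over the nested families of $\pi$-intervals, including the empty family. This is the "thickened identity coefficient" of [MS], in the form of their Corollary 2.2.13(i′). Their alternating form of it is derived in §5.

For $g\in S_n$ write $ug=u_{g(1)}\cdots u_{g(n)}$. Let $\sigma(g)$ be the finest partition of $[n]$ into $g$-invariant blocks of consecutive integers. Let $g'$ be obtained by reversing each of these blocks in the one-line notation of $g$. Set

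$$g^{(0)}=g,\qquad g^{(k+1)}=(g^{(k)})',\qquad \sigma_k=\sigma(g^{(k)}),\qquad \sigma_{-1}=\{[n]\}.$$

Each $\sigma_k$ refines $\sigma_{k-1}$. Call $g$ *tree-like of depth $d$* if $g^{(d)}=\mathrm{id}$, with $d$ minimal.

The principal result of [MS] is the following.

**Theorem A** ([MS, Theorem 2.2.17 and Corollary 2.2.8]). *If $g$ is not tree-like, then $A^{-1}(u,ug)=0$. If $g$ is tree-like of depth $d$, then*

$$A^{-1}(u,ug)=(-1)^N A(u,ug)\ \prod_{k=0}^{d}\ \prod_{K\in\sigma_{k-1}}\Lambda_{\sigma_k|K}\ \prod_{\substack{1\le k\le d\\ k\text{ odd}}}\ \prod_{I\in\sigma_k}Q_I,$$

*where $N=\sum_{k=0}^d\sum_{I\in\sigma_k}(|I|-1)$. Moreover (extended Zagier conjecture), multiplying row $u$ of $A^{-1}$ by $\prod_{a<b}(1-Q_{[a,b]})$ gives polynomials with integer coefficients.*

Their other main result is the determinant.

**Theorem B** ([MS, Theorem 1.9.2]).

$$\det A=\prod_{S\subseteq[n],\ |S|\ge2}(1-q_S)^{(|S|-2)!\,(n-|S|+1)!}.$$

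We prove both theorems for independent variables. Theorem B therefore holds for all complex parameters, and Theorem A holds whenever $q_S\neq1$ for all $|S|\ge 2$.

### 1.2 Previous proofs

*Factorization.* Zagier [Z] found the determinant for $q_{ij}=q$ by factoring in the group algebra of $S_n$. Meljanac and Svrtan extended his two successive factorizations to a twisted regular representation; see also [DKKT, S]. For $q_{ij}=q_{ji}$, Theorem B is a case of Varchenko's formula for hyperplane arrangements [V]. That formula also has a proof by matrix factorization and Möbius functions [DH, HW].

*Recursion.* Following Bożejko and Speicher [BS], Meljanac and Svrtan [MS, MS2] combine coset factorizations with Solomon's inclusion–exclusion identity to get a recursion for $A^{-1}$. They reach Theorem A through further recursions for its coefficients [MS, 2.2.11–2.2.16]. Aguiar and Mahajan [AM, Chapter 8] treat all arrangements by an induction based on a Witt identity. This restricts the possible factors of the determinant, and a separate argument finds their multiplicities. Randriamaro [R] applies the arrangement approach to the quon algebra and the extended Zagier conjecture.

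The factorization and recursion proofs are the shortest earlier ones I know.

*Geometry and homology.* Lam [La] expresses the inverse Varchenko matrix through flags of faces and lattice points of Bergman fans. His formula is related to the twisted intersection numbers of Kita–Yoshida [KY] and Mizera [Mi], where sums like (1) occur. Koizumi [K] computes the magnitude homology of tope graphs in terms of face flags, using poset topology and Alexander duality; see also Liu [Li]. Eberhardt and Mautner [EM] invert the matrix by Koszul duality for normal crossing arrangements, a class that excludes the present case when $n\ge3$.

### 1.3 What is new

The contribution is the proof. The series (2) below is not claimed as a new formula. It is a regrouping of the chain formula of [MS], as §5 shows, and it can be viewed as the Euler characteristic of Koizumi's result. The two arguments that I believe to be new are these.

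1. **A direct verification of the inverse by one sign-reversing involution (§2).** This replaces the twisted representation, the coset factorizations, the Solomon or Witt identity, and all the recursions for the inverse. Theorem A is then obtained by summing the series (§3).
2. **An evaluation of the determinant as a trace of the same series (§4).** This needs no matrix factorization, irreducibility argument or degree count. The exponent appears directly as a number of words.

The proofs of Theorems A and B use nothing beyond geometric series and Jacobi's formula $D\log\det A=\operatorname{tr}(A^{-1}DA)$.

## 2. The inverse as a series

Let $\mathbb N=\{0,1,2,\dots\}$. A *height vector* is an element $h\in\mathbb N^{n-1}$. Think of $h_k$ as sitting in the gap between positions $k$ and $k+1$. Put

$$|h|=\sum_k h_k,\qquad h_{ab}=\min(h_a,\dots,h_{b-1})\quad(a<b).$$

Given a word $u$, let $u^h$ be the word in which $u_b$ precedes $u_a$, for $a<b$, exactly when $h_{ab}$ is odd. To see that it exists, place $u_a$ at the real number $x_a=\sum_{k<a}(-1/n)^{h_k}$. The terms of lowest height dominate in $x_b-x_a$, so this difference has sign $(-1)^{h_{ab}}$.

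For an array $m=(m_{ab})_{a<b}$ of nonnegative integers, put

$$w_u(m)=\prod_{a<b}q_{u_au_b}^{\lceil m_{ab}/2\rceil}\,q_{u_bu_a}^{\lfloor m_{ab}/2\rfloor}.$$

This is the weight collected when each pair $u_a,u_b$ changes order $m_{ab}$ times. Write $w_u(h)$ for the weight of the array $(h_{ab})$. Its degree is at least $|h|$, so the sums below are well-defined formal power series.

**Proposition 1.**

$$A^{-1}(u,v)=\sum_{h:\ u^h=v}(-1)^{|h|}\,w_u(h).\tag{2}$$

*Proof.* Fix words $u,v$. We must show that

$$\sum_{h\in\mathbb N^{n-1}}(-1)^{|h|}\,w_u(h)\,A(u^h,v)=\delta_{u,v}.$$

Given $h$, choose $c_{ab}\in\{h_{ab},\,h_{ab}+1\}$ to be odd if $u_b$ precedes $u_a$ in $v$, and even otherwise. The factor $A(u^h,v)$ records one more change of order for exactly the pairs with $c_{ab}\ne h_{ab}$. Hence

$$w_u(h)\,A(u^h,v)=w_u(c).\tag{3}$$

Let $M=\max_k c_{k,k+1}$. We have $M=0$ exactly when $h=0$ and $v=u$, and that term equals $1$.

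Suppose $M>0$, and let $k$ be the first index with $c_{k,k+1}=M$. Then $h_k$ is $M-1$ or $M$. **Switch $h_k$ to the other of these two values.**

We claim that the array $c$ does not change. The minimum $h_{ab}$ changes only if $a\le k<b$ and $h_j\ge M$ for every other $j$ with $a\le j<b$. In that case $h_{ab}$ switches between $M-1$ and $M$. Also, by maximality of $M$, we have $c_{j,j+1}=M$ for all $a\le j<b$. So the letters $u_a,\dots,u_b$ occur in $v$ in this order if $M$ is even, and in the reverse order if $M$ is odd. Thus $c_{ab}$ has the parity of $M$, and $c_{ab}=M$ both before and after the switch.

Since $c$ is unchanged, so are $M$ and $k$. The switch is therefore an involution. It preserves (3) and reverses the sign, so all terms with $M>0$ cancel. ∎

For example, when $n=2$, the even values of $h_1$ give $A^{-1}(12,12)=1/(1-q_{12}q_{21})$. The odd values give $A^{-1}(12,21)=-q_{12}/(1-q_{12}q_{21})$.

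## 3. Summing the series: proof of Theorem A

**Height vectors are nested multisets.** Given a finite nested multiset $\mathcal M$ of intervals, let $h_k$ count the members containing both $k$ and $k+1$. The distinct maximal members are disjoint, so they are exactly the maximal intervals $[a,b]$ with $h_{ab}>0$. Removing one copy of each subtracts $1$ from every positive $h_k$. Repeating this step shows that every height vector comes from exactly one $\mathcal M$, and that

$$h_{ab}=\#\{I\in\mathcal M:\ a,b\in I\},\qquad |h|=\sum_{I\in\mathcal M}(|I|-1).\tag{4}$$

We identify $\mathcal M$ with $h$. Then $u^h=ug_{\mathcal M}$, where two values appear in decreasing order in $g_{\mathcal M}$ exactly when an odd number of members contain both. In particular $g_{\mathcal M}=g_T$, where $T$ is the set of members of odd multiplicity.

**Nested sets are tree-like permutations.** Let $T$ be a nested set. Partition $[n]$ into the maximal members of $T$ and the remaining singletons. In $g_T$, no two values from different blocks are inverted, while the two endpoints of each maximal member are inverted. So this partition is $\sigma(g_T)$, and passing to $(g_T)'$ deletes the maximal members of $T$.

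It follows that $g_T$ is tree-like. The nonsingleton blocks of $\sigma_k$ are the members of $T$ that lie strictly inside exactly $k$ other members. Hence $g_T$ determines $T$.

Conversely, let $g$ be tree-like. The nonsingleton blocks of $\sigma_0,\sigma_1,\dots$ form a nested multiset $\mathcal M$. Along the sequence $g,g',\dots,\mathrm{id}$, two values change order once for each member containing both. So $g=g_{\mathcal M}=g_T$ for a nested set $T$.

**The sum.** If $g$ is not tree-like, the sum (2) for $v=ug$ is therefore empty. If $g=g_T$, it runs over the nested multisets obtained from $T$ by adding an even number of copies of each interval. Two copies of $I$ preserve the sign and multiply the weight by $Q_I$. Grouping by the set $F$ of intervals added gives

$$A^{-1}(u,ug_T)=(-1)^N\,w_u(T)\sum_{F:\ F\cup T\text{ nested}}\ \prod_{I\in F}\frac{Q_I}{1-Q_I}.\tag{5}$$

Each factor $1-Q_I$ occurs at most once in each denominator. This proves the extended Zagier conjecture.

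To finish, we identify the two factors in (5). A pair of positions contained in $m$ members of $T$ lies in a common block of $\sigma_k$ for $k=0,\dots,m-1$. Exactly $\lfloor m/2\rfloor$ of these $k$ are odd. Hence

$$w_u(T)=A(u,ug_T)\prod_{\substack{1\le k\le d\\ k\text{ odd}}}\ \prod_{I\in\sigma_k}Q_I.$$

For $K\in T\cup\{[n]\}$, let $\pi_K$ partition $K$ into the maximal members of $T$ strictly inside $K$ and the remaining singletons. For an interval $I$, the family $T\cup\{I\}$ is nested exactly when $I$ is a $\pi_K$-interval for some $K$. This $K$ is unique: it is the smallest one containing $I$. Intervals belonging to different $K$ are automatically disjoint or comparable. So the sum in (5) factors as

$$\prod_{K\in T\cup\{[n]\}}\Lambda_{\pi_K}.\tag{6}$$

The $\pi_K$ are exactly the partitions $\sigma_k|K$, for $K\in\sigma_{k-1}$, that have more than one block. A partition with one block has $\Lambda=1$. This proves Theorem A. ∎

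## 4. Taking a trace: proof of Theorem B

Fix $i\ne j$ and let $D=q_{ij}\,\partial/\partial q_{ij}$. By Jacobi's formula and (2),

$$D\log\det A=\sum_u\sum_h(-1)^{|h|}\,w_u(h)\,DA(u^h,u).$$

Here $DA(u^h,u)$ equals $A(u^h,u)$ if $u_a=j$ and $u_b=i$ with $a<b$ and $h_{ab}$ odd. Otherwise it is zero. Fix a word $u$ with $u_a=j$, $u_b=i$ and $a<b$, and put $S=\{u_a,\dots,u_b\}$.

Let $e_k=\lceil h_k/2\rceil$. By (3) with $v=u$,

$$w_u(h)\,A(u^h,u)=\prod_{r<s}(q_{u_ru_s}q_{u_su_r})^{e_{rs}},$$

which depends only on $e$. Fix $e$, and put

$$m=e_{ab},\qquad L=\{k:\ a\le k<b,\ e_k=m\}.$$

Then $h_{ab}$ is odd exactly when $h_k=2m-1$ for some $k\in L$. In particular $m\ge1$.

If $e_k>0$ for some $k\notin L$, switching $h_k$ between $2e_k-1$ and $2e_k$ cancels all terms with this $e$. Otherwise $e_k=m$ for $a\le k<b$, and $e_k=0$ elsewhere. The monomial is then $q_S^m$. The indices with $h_k$ odd form an arbitrary nonempty subset of $L$, so the signs add up to $-1$.

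Thus $u$ contributes

$$-\sum_{m\ge1}q_S^m=D\log(1-q_S).$$

A given set $S\supseteq\{i,j\}$ arises from the words in which its letters form a segment beginning with $j$ and ending with $i$. There are $(|S|-2)!$ ways to order the inside of the segment. There are $(n-|S|+1)!$ ways to order the segment and the remaining letters. Sets $S\not\supseteq\{i,j\}$ have $D\log(1-q_S)=0$.

So the logarithms of the two sides of Theorem B have the same partial derivatives. Both have constant term $0$, so they are equal. ∎

## 5. The remaining results of Meljanac and Svrtan

Theorems A and B are now proved. This section recovers the other forms and consequences given in [MS].

### 5.1 The alternating formulas

For variables $y_I$, we claim that

$$\sum_{F\text{ nested}}\ \prod_{I\in F}(y_I-1)=\sum_{\substack{\beta\text{ nested}\\ [n]\in\beta}}(-1)^{|\beta|+n-1}\prod_{I\in\beta}y_I.\tag{7}$$

First let $F$ range over the nested families of proper intervals of $[r]$, where $r\ge2$. By (4),

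$$\frac1{1-t^{r-1}}\sum_F\prod_{I\in F}\frac{t^{|I|-1}}{1-t^{|I|-1}}=\sum_{h\in\mathbb N^{r-1}}t^{|h|}=\frac1{(1-t)^{r-1}}.$$

The two outer expressions are rational functions. Multiplying by $1-t^{r-1}$ and letting $t\to\infty$ gives $\sum_F(-1)^{|F|}=(-1)^r$.

The coefficient of $\prod_{I\in\beta}y_I$ on the left of (7) is $\sum_{F\supseteq\beta}(-1)^{|F\setminus\beta|}$. If $[n]\notin\beta$, adding or removing $[n]$ shows that it vanishes. Otherwise it factors as in (6), giving $\prod_{K\in\beta}(-1)^{r_K}$, where $r_K$ is the number of blocks of $\pi_K$. Each singleton, and each member of $\beta$ other than $[n]$, is a block exactly once. So $\sum_K r_K=n+|\beta|-1$, which proves (7).

Apply (7) to the $r\ge2$ blocks of a partition $\pi$, with $y_I=(1-Q_I)^{-1}$. This gives the alternating form of [MS, Corollary 2.2.13(i)]:

$$\Lambda_\pi=\sum_\beta(-1)^{|\beta|+r-1}\prod_{I\in\beta}\frac1{1-Q_I}.$$

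Here $\beta$ runs over the nested families of $\pi$-intervals that contain the union of all the blocks.

Next define a matrix $R_I$ by $R_I(u,v)=A(u,v)$ if $v$ is $u$ with the positions in $I$ reversed, and $R_I(u,v)=0$ otherwise. Put

$$\Psi_I=\bigl(1+(-1)^{|I|}R_I\bigr)^{-1}=\sum_{m\ge0}\bigl((-1)^{|I|-1}R_I\bigr)^m.$$

Take all products in one fixed order, with shorter intervals on the left.

Consider row $u$ of $\prod_{I\in\mathcal M}R_I$, where $\mathcal M$ is a nested multiset with height vector $h$. Every reversal before $I$ takes place inside $I$ or away from it. So $R_I$ changes the order of exactly the pairs $u_a,u_b$ with $a,b\in I$. By (4), the only nonzero entry of the row is $w_u(h)$, in column $u^h$.

Thus (2) says that $A^{-1}=\sum_{F\text{ nested}}\prod_{I\in F}(\Psi_I-1)$. Identity (7) has degree at most one in each variable, so it holds for matrices multiplied in a fixed order. We obtain the chain formula [MS, Theorem 2.2.6 and Remark 2.2.7]:

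$$A^{-1}=\sum_{\substack{\beta\text{ nested}\\ [n]\in\beta}}(-1)^{|\beta|+n-1}\prod_{I\in\beta}\Psi_I.$$

### 5.2 Denominators and the counterexample to Zagier's conjecture

Distinct intervals of a word carry distinct sets of letters. So, by (5), the product $\prod_{|S|\ge2}(1-q_S)$ is a common denominator for all entries of $A^{-1}$. When all $q_{ij}=q$, formula (5) gives the common denominator

$$\prod_{k=2}^n(1-q^{k(k-1)})^{n-k+1}.$$

These are the other two parts of [MS, Corollary 2.2.8]. The exponent $n-k+1$ can be lowered to $\lfloor n/k\rfloor$, because intervals of equal size in a nested family are disjoint.

Zagier conjectured that $\Delta_n=\prod_{k=2}^n(1-q^{k(k-1)})$ suffices. Take $n=8$ and $T=\{[1,4],[5,8]\}$, as in [MS]. Formulas (5) and (6) give

$$A^{-1}(12345678,\,43218765)=\frac{q^{12}}{1-q^{56}}\left(\frac{1+2q^2+q^4+2q^6+q^8}{(1-q^2)(1-q^6)(1-q^{12})}\right)^2.$$

At a primitive twelfth root of unity, the inner numerator equals $2q^2-2\ne0$. So this entry has a double pole there, whereas $\Delta_8$ has only a simple zero.

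### 5.3 Positivity and repeated letters

Suppose $\overline{q_{ij}}=q_{ji}$ and all $|q_{ij}|<1$. For $0\le t\le1$, the matrix with parameters $tq_{ij}$ is Hermitian, and it is nonsingular by Theorem B. At $t=0$ it is the identity. By continuity of eigenvalues, $A$ is positive definite.

For states with repeated particle labels, choose a map $\varphi$ from $[n]$ to the labels with the required multiplicities $\nu_1,\nu_2,\dots$. Form $A$ with the parameters $q_{\varphi(i)\varphi(j)}$. The Gram matrix given by the commutation relations is

$$G(\mathbf i,\mathbf j)=\sum_{v:\ \varphi(v)=\mathbf j}A(u,v)\qquad\text{for any }u\text{ with }\varphi(u)=\mathbf i.$$

Let $P(u,\mathbf i)$ be $1$ if $\varphi(u)=\mathbf i$, and $0$ otherwise. Then $AP=PG$ and $P^{\mathsf T}P=\kappa\cdot1$, where $\kappa=\prod\nu_i!$. Therefore

$$G=\kappa^{-1}P^{\mathsf T}AP,\qquad G^{-1}=\kappa^{-1}P^{\mathsf T}A^{-1}P,$$

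the second identity holding whenever $A$ is invertible. Since $P$ is injective, $G$ is positive definite whenever $A$ is. This gives the Hilbert space realization of [MS, Theorem 1.9.4] and the inverse for repeated letters of [MS, Remark 2.2.18].

## References

- [AM] M. Aguiar, S. Mahajan, *Topics in Hyperplane Arrangements*, Math. Surveys Monogr. 226, AMS, 2017.
- [BS] M. Bożejko, R. Speicher, Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces, *Math. Ann.* 300 (1994), 97–120.
- [DH] G. Denham, P. Hanlon, Some algebraic properties of the Schechtman–Varchenko bilinear forms, *MSRI Publ.* 38 (1999), 149–176.
- [DKKT] G. Duchamp, A. Klyachko, D. Krob, J.-Y. Thibon, Noncommutative symmetric functions III, *Discrete Math. Theor. Comput. Sci.* 1 (1997), 159–216.
- [EM] J. N. Eberhardt, C. Mautner, Koszul duality and determinant formulas for affine hyperplane arrangements, arXiv:2611.13050.
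- [HW] W. Hochstättler, V. Welker, The Varchenko determinant for oriented matroids, arXiv:1805.07183.
- [K] J. Koizumi, Magnitude homology of tope graphs, arXiv:2607.11863.
- [KY] M. Kita, M. Yoshida, Intersection theory for twisted cycles I, II, *Math. Nachr.* 166 and 168 (1994).
- [La] T. Lam, Matroids and amplitudes, arXiv:2412.06705.
- [Li] Y. Liu, Mod 2 magnitude cohomology ring of real hyperplane arrangements, arXiv:2608.24869.
- [Mi] S. Mizera, Combinatorics and topology of Kawai–Lewellen–Tye relations, *JHEP* 08 (2017), 097.
- [MS] S. Meljanac, D. Svrtan, Study of Gram matrices in Fock representation of multiparametric canonical commutation relations, extended Zagier's conjecture, hyperplane arrangements and quantum groups, *Math. Commun.* 1 (1996), 1–24; arXiv:math-ph/0304039.
- [MS2] S. Meljanac, D. Svrtan, Determinants and inversion of Gram matrices in Fock representation of $\{q_{kl}\}$-canonical commutation relations and applications to hyperplane arrangements and quantum groups, arXiv:math-ph/0304040.
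- [R] H. Randriamaro, A multiparametric quon algebra, arXiv:1905.06813.
- [S] M. Sošić, A representation of twisted group algebra of symmetric groups on weight subspaces of free associative complex algebra, arXiv:1504.01941.
- [V] A. Varchenko, Bilinear form of real configuration of hyperplanes, *Adv. Math.* 97 (1993), 110–144.
- [Z] D. Zagier, Realizability of a model in infinite statistics, *Comm. Math. Phys.* 147 (1992), 199–210.
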